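\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\providecommand{\ab}[1]{\vert #1\vert}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\theoremstyle{plain}
\newtheorem{teo}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{A direct count of joints in $\R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a direct proof that $A$ lines in $\R^n$, $n\geq 2$, have $O(A^{n/(n-1)})$ joints. A single sequence of derivatives of one polynomial marks $O(A^{1/(n-1)})$ points on each line, and every joint is marked. No lines are deleted and no multiplicities are used. The same argument applies to smooth algebraic curves.
\end{abstract}
\maketitle

\section{Introduction}

Using the polynomial method of Dvir \cite{Dvir}, Guth and Katz \cite{GK} showed that $A$ lines in $\R^3$ have $O(A^{3/2})$ joints. The bound $O(A^{n/(n-1)})$ in $\R^n$ is due to Quilodr\'an \cite{Q} and, independently, to Kaplan, Sharir and Shustin \cite{KSS}. Their argument, now the textbook one \cite[Section 2.5]{Guth}, has two stages: one proves by contradiction that some line carries few joints, and then deletes lines one at a time. Zhang \cite[Section 2]{Z} gave a proof without deletion, which instead studies the lowest order Taylor terms of a polynomial in coordinates adapted to each line and to each joint. These are the simplest proofs known to us. The best constant was found, by a longer argument, by Yu and Zhao \cite{YZ}.

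The proof below needs neither the deletion nor the study of Taylor terms. We take any nonzero polynomial of low degree that vanishes on all the lines, and differentiate it until it becomes a nonzero constant. Each line leaves the zero set for the first time at some step. A joint is still in the zero set at the step when the first of its lines leaves, so it is one of the few zeros remaining on that line.

The ingredients are borrowed. The vanishing of the gradient at a joint is from \cite{GK,KSS,Q}, repeated differentiation occurs in \cite{KSS,Q}, and the dimension count that puts lines in a hypersurface is standard (see for instance \cite{K}). The closest earlier idea is Zhang's \cite{Z}, to count joints as roots of one polynomial on each line. Carbery and Iliopoulou \cite[Section 2]{CI2} express it through a derivative of least order that does not vanish on the line. What we add is to use one sequence of derivatives for all the lines, and to charge each joint to its line that leaves first. The last section compares the proofs.

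\section{The main result}

Let $L$ be a finite set of lines in $\R^n$, $n\geq2$. A point is a joint of $L$ if it lies on $n$ lines of $L$ with linearly independent directions.

{\bf Notation.} We write $J$ for the set of joints of $L$, and $\ab{S}$ for the number of elements of a set $S$. A polynomial \emph{vanishes on} a set if it is zero at every point of that set.

\begin{teo}
\label{main}
Every finite set $L$ of lines in $\R^n$ satisfies
\[
\ab{J}\leq (n!)^{1/(n-1)}\,\ab{L}^{n/(n-1)}.
\]
\end{teo}

The theorem follows from a dimension count and one lemma.

\begin{lemma}
\label{marking}
If a nonzero polynomial $Q_0\in\R[x_1,\dots,x_n]$ of degree at most $d$ vanishes on every line of $L$, then $\ab{J}\leq d\ab{L}$.
\end{lemma}

\begin{proof}
A nonconstant polynomial has a nonzero partial derivative, so there is a sequence $Q_0,Q_1,\dots,Q_r$, each term a first order partial derivative of the one before, that ends in a nonzero constant. For each $\ell\in L$, take the first term that does not vanish on $\ell$ and mark its zeros on $\ell$. This marks at most $d$ points per line.

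Every joint $x$ is marked. Indeed, let $Q_j$ be the first term that fails to vanish on some line $\ell\in L$ through $x$. Then $j\geq1$, and $Q_{j-1}$ vanishes on all the lines of $L$ through $x$. Hence $\nabla Q_{j-1}(x)$ is orthogonal to $n$ independent directions, and so is zero. In particular $Q_j(x)=0$. Since $Q_j$ is the term taken for $\ell$, the point $x$ is marked.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $d=\lfloor (n!\,\ab{L})^{1/(n-1)}\rfloor$. The polynomials of degree at most $d$ form a vector space of dimension
\[
\binom{d+n}{n}\geq\frac{(d+1)^n}{n!}>(d+1)\ab{L}.
\]
The restriction of such a polynomial to a line has $d+1$ coefficients, so vanishing on every line of $L$ amounts to $(d+1)\ab{L}$ homogeneous linear equations. These have a nonzero solution, and Lemma \ref{marking} gives $\ab{J}\leq d\ab{L}$.
\end{proof}

The usual grid, which shows that the exponent is optimal, illustrates the marking. Take the $nk^{n-1}$ axis-parallel lines that meet $\{1,\dots,k\}^n$, and let $f(t)=(t-1)\cdots(t-k)$. Then $Q_0=f(x_1)f(x_2)$ vanishes on all of them. The derivative $Q_1=f'(x_1)f(x_2)$ fails to vanish just on those parallel to the $x_2$-axis, and its zeros on them are exactly the $k^n$ joints.

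\section{The case of algebraic curves}

The same marking gives the extension to curves obtained in \cite{KSS,Q}. Let $\mathcal C$ be a finite set of smooth curves in $\R^n$, each of which is either an irreducible algebraic curve of degree at most $e$ or is parametrized by polynomials of degree at most $e$. Now $J$ denotes the set of points where $n$ curves of $\mathcal C$ meet with linearly independent tangent vectors.

We use the following fact: a polynomial of degree at most $d$ that does not vanish on a curve $\gamma\in\mathcal C$ has at most $de$ zeros on $\gamma$. For a parametrized curve this follows by substitution, and for an irreducible curve it follows from B\'ezout's theorem \cite[Chapter I, Theorem 7.7]{H}. Here it is convenient to ask $Q_0$ to vanish only at joints.

\begin{lemma}
\label{marking2}
If a nonzero polynomial $Q_0$ of degree at most $d$ vanishes on a set $J'\subseteq J$, then there is a map $c\colon J'\to\mathcal C$, with $x\in c(x)$ for all $x$, that takes each value at most $de$ times.
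\end{lemma}

\begin{proof}
Form $Q_0,\dots,Q_r$ as in Lemma \ref{marking}. Given $x\in J'$, let $Q_j$ be the first term that fails to vanish on some curve of $\mathcal C$ through $x$, and let $c(x)$ be such a curve. Then $Q_j(x)=0$: for $j=0$ this is the hypothesis, and for $j\geq 1$ the vector $\nabla Q_{j-1}(x)$ is orthogonal to $n$ independent tangent vectors. So the points with $c(x)=\gamma$ are all zeros of the first term that does not vanish on $\gamma$, and there are at most $de$ of them.
\end{proof}

\begin{teo}
For $\mathcal C$ as above, $\ab{J}\leq (n!)^{1/(n-1)}\,(e\ab{\mathcal C})^{n/(n-1)}$.
\end{teo}

\begin{proof}
Let $J'$ be any finite subset of $J$, and let $d=\lfloor(n!\,\ab{J'})^{1/n}\rfloor$. As $\binom{d+n}{n}>\ab{J'}$, some nonzero polynomial of degree at most $d$ vanishes on $J'$. Lemma \ref{marking2} gives $\ab{J'}\leq e\ab{\mathcal C}(n!\,\ab{J'})^{1/n}$, which rearranges to the stated bound for $\ab{J'}$.
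\end{proof}

For lines, with $J'=J$ and this choice of $d$, the map $c$ uses each line at most $(n!\,\ab{J})^{1/n}$ times. It is thus an explicit coloring of the kind constructed iteratively in \cite[Proposition 1]{Q}.

\section{The earlier proofs of Theorem \ref{main}}

Our proof uses three facts: an underdetermined homogeneous linear system has a nonzero solution, a nonzero polynomial in one variable has no more roots than its degree, and a polynomial vanishing on the lines through a joint has zero gradient there.

The proofs in \cite{KSS,Q} use these same three facts, together with two separate descents. The first is on the degree, by repeated differentiation or, in later accounts such as \cite{CI1}, by choosing a polynomial of least degree. It shows by contradiction that the lines cannot all carry many joints. The second is on the configuration, by pruning or by induction on the number of lines. It is needed because the first yields only one line with few joints. In Lemma \ref{marking} the differentiation alone accounts for all the joints. The second descent disappears, and with it the contradiction and the intermediate statement about subconfigurations.

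Zhang's proof \cite[Section 2]{Z} also leaves the configuration fixed, and it contains the inequality of Lemma \ref{marking}, so only our proof of that inequality is new. He calls a joint special on a line if, in coordinates having that line as an axis, the lowest homogeneous Taylor term at the joint involves the variable along the line. He then checks that this is independent of the coordinates, that every joint is special on some line, and, by expanding in the transverse variables, that the special joints of a line are roots of one coefficient. The version in \cite[Section 2]{CI2} rests on corresponding lemmas about multiplicities and the choice of transverse directions. These tools also prove multijoints estimates, which we do not address. For Theorem \ref{main}, choosing the line that leaves first replaces them by the single equation $\nabla Q_{j-1}(x)=0$.

\begin{thebibliography}{99}

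\bibitem{CI1} A. Carbery and M. Iliopoulou, \emph{Counting joints in vector spaces over arbitrary fields}, arXiv:1403.6438.

\bibitem{CI2} A. Carbery and M. Iliopoulou, \emph{Joints formed by lines and a $k$-plane, and a discrete estimate of Kakeya type}, Discrete Anal. (2020), Paper No.~18; arXiv:1911.09019.

\bibitem{Dvir} Z. Dvir, \emph{On the size of Kakeya sets in finite fields}, J. Amer. Math. Soc. \textbf{22} (2009), 1093--1097.

\bibitem{Guth} L. Guth, \emph{Polynomial methods in combinatorics}, University Lecture Series 64, Amer. Math. Soc., 2016.

\bibitem{GK} L. Guth and N. H. Katz, \emph{Algebraic methods in discrete analogs of the Kakeya problem}, Adv. Math. \textbf{225} (2010), 2828--2839; arXiv:0812.1043.

\bibitem{H} R. Hartshorne, \emph{Algebraic geometry}, Graduate Texts in Mathematics 52, Springer, 1977.

\bibitem{KSS} H. Kaplan, M. Sharir and E. Shustin, \emph{On lines and joints}, Discrete Comput. Geom. \textbf{44} (2010), 838--843; arXiv:0906.0558.

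\bibitem{K} J. Koll\'ar, \emph{Szemer\'edi--Trotter-type theorems in dimension 3}, arXiv:1405.2243.

\bibitem{Q} R. Quilodr\'an, \emph{The joints problem in $\R^n$}, arXiv:0906.0555.

\bibitem{YZ} H.-H. H. Yu and Y. Zhao, \emph{Joints tightened}, arXiv:1911.08605.

\bibitem{Z} R. Zhang, \emph{A proof of the Multijoints Conjecture and Carbery's generalization}, arXiv:1612.05717.

\end{thebibliography}
\end{document}
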